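# The exact order in Waring's problem with restricted digits

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $b\ge3$, $k\ge2$ and a proper subset $\mathcal D\subset\{0,\dots,b-1\}$. Let $S=\{x_1<x_2<\cdots\}$ be the set of positive integers whose base-$b$ digits all lie in $\mathcal D$. A *power* will mean a number $x^k$ with $x\in S$. Let $G$ be the least $s$ such that every large integer is a sum of at most $s$ powers. We assume $|\mathcal D|\ge2$ and $\gcd\mathcal D=1$, both of which are necessary for $G<\infty$.

**Previous results.** Biggs and Brandes [2] treated certain digit sets in prime bases, with one additional unrestricted $k$th power. Green [4] proved that $G$ is finite when $\mathcal D$ consists of two coprime digits, with
$$G\le b^{160k^2}.$$
He suggested that this could be significantly reduced, at least for prime $b$. To my knowledge it is the best bound available, and the true size of $G$ has remained open.

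**New results.** We determine $G$ exactly, for every digit set and all large $k$. The answer has a real part and a congruence part. The real part comes from the rational number
$$\rho=\limsup_{i\to\infty} x_{i+1}/x_i\in(1,b).$$
For the congruence part, let $S_\nu$ be the set of $\nu$-digit elements of $S$, and put
$$q_\nu=\gcd\{x^k-y^k:x,y\in S_\nu\}.$$
This sequence is bounded. Let $\Gamma$ be the least $j\ge0$ such that, for all large $\nu$, every class modulo $q_\nu$ contains a sum of at most $j$ powers. Define $\Gamma^+$ in the same way, requiring infinitely many such sums in each class. Clearly $\max(\Gamma,1)\le\Gamma^+\le\Gamma+1$.

Write $d_-=\min\mathcal D$ and $d_+=\max\mathcal D$.

**Theorem 1.** *There is an absolute constant $C$ for which the following hold, with $s_*=Cbk(d_++k\log(bk))$.*

*(a) For all $b,\mathcal D,k$ we have $\Gamma\le Cb^3k$ and*
$$\lfloor\rho^k\rfloor+1\le G\le\max(\lfloor\rho^k\rfloor+1,\ s_*)+\Gamma .$$

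*(b) For all $k\ge k_0(b)$,*
$$G=\begin{cases}\lceil\rho^k\rceil+\Gamma,&\rho\notin\mathbb Z,\\ \rho^k+\Gamma^+,&\rho\in\mathbb Z.\end{cases}$$

If $0\in\mathcal D$ then $\Gamma=0$, so $G=\lfloor\rho^k\rfloor+1$ as soon as $\rho^k\ge s_*$. For the digits $\{0,1\}$ we have $\rho=b-1$, and hence
$$G=(b-1)^k+1\quad\text{for all but finitely many pairs }(b,k).$$
For decimal integers with no digit zero, $\rho=10/9$ and again $\Gamma=0$ (Lemma 9). Thus $G=\lceil(10/9)^k\rceil$ for large $k$.

The threshold $k_0$ is ineffective when $\rho\notin\mathbb Z$ and $\Gamma>0$. Outside the stated ranges we obtain only the bounds in (a).

The main step needs only polynomially many variables. Put $g=\gcd\{d-d_-:d\in\mathcal D\}$. For $a\in S$, let $S(a,n)$ be the set of integers obtained by appending $n$ digits from $\mathcal D$ to $a$. Write $N=b^n$.

**Theorem 2.** *There is $s_0=s_0(b,\mathcal D,k)=O(bk(g+k\log(bk)))$, with an absolute implied constant, such that the following holds. Fix $a\in S$, let $n$ be large, and define $\nu$ by $S(a,n)\subset S_\nu$. There is an integer $z$ such that every integer $t\equiv z\pmod{q_\nu}$ with $|t-z|\le N^{k-1/4}$ is a sum of exactly $s_0$ $k$th powers of elements of $S(a,n)$.*

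**Method.** We use the idea of Yu [9]: rescale a restricted-digit problem to a problem about Cantor sets, solve that by the thickness argument of Newhouse [7] and Astels [1], and take integer parts. Yu applies this to linear problems in integers. He also proves a Waring theorem for the real Cantor set; see also [3].

For $k$th powers, taking integer parts leaves an error $O(N^{k-1})$, which Theorem 2 absorbs. We prove Theorem 2 by running the thickness argument on the moment curve and in the $b$-adic integers. We combine these with two classical devices, diminishing ranges and Vinogradov's bilinear method (see [8]). Splitting a variable into groups of digits also underlies Green's Weyl estimate.

We quote three results. Here $e(x)=e^{2\pi ix}$ and $\|x\|$ is the distance to the nearest integer.

* **Hua** [8, Theorem 7.1]. If $F\in\mathbb Z[y]$ has degree $k$ and the gcd of $q$ and its nonconstant coefficients is $1$, then $\sum_{y\bmod q}e(F(y)/q)\ll_{k,\varepsilon}q^{1-1/k+\varepsilon}$.
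* **Hardy–Littlewood** [8, Chapter 2]. Every element of $\mathbb Z_p$ is a sum of $4k$ $k$th powers of elements of $\mathbb Z_p$.
* **Mahler** [6]. If $\rho>1$ is rational and not an integer, and $\varepsilon>0$, then $\|\rho^k\|>e^{-\varepsilon k}$ for all large $k$.

**Notation.** Put $h=d_+-d_-$ and $R_n=(b^n-1)/(b-1)$. For a set $A$, write $A^{(k)}=\{x^k:x\in A\}$, and let $s*A$ be its $s$-fold sumset. For a random integer $Z$, put $\widehat Z(\theta)=\mathbb E\,e(\theta Z)$. The *$b$-part* of an integer is its largest divisor composed of primes dividing $b$. Except in bounds for numbers of summands, implied constants may depend on $b,k,a$.

## 2. Cantor sets on the moment curve

With digits $\epsilon_j\in\{0,1\}$, put
$$\mathcal C=\Big\{\sum_{j\ge1}\epsilon_jb^{-j}\Big\},\qquad T_n=\Big\{\sum_{0\le j<n}\epsilon_jb^j\Big\}.$$
Let $\gamma(y)=(y,y^2,\dots,y^k)$, $\kappa=k(k+1)/2$ and $W_s(n)=s*\gamma(T_n)$.

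**Lemma 3.** *The set $2bk*\gamma(\mathcal C)$ has nonempty interior.*

*Proof.* The vectors $\gamma'(b^{-i})$, $1\le i\le k$, are linearly independent. Let $A$ be the linear map sending them to the standard basis vectors $\mathbf e_i$. Choose $j_0>k$ such that
$$|A\gamma'(y)-\mathbf e_i|_\infty\le\frac1{8bk}\qquad\text{whenever }|y-b^{-i}|\le2b^{-j_0}.$$
Take $k$ groups of $2b$ variables, those in group $i$ initially equal to $b^{-i}$. For a target $P\in\mathbb R^k$, call $A(P-\sum\gamma(y))$ the residual, the sum being over all the variables.

Suppose that at stage $j\ge j_0$ the residual is $b^{-j}(r_1,\dots,r_k)$ with all $r_i\in[1/2,2b]$. For each $i$, add $b^{-j}$ to $\lfloor r_i-1/2\rfloor$ variables of group $i$. The total error in the linear approximation is at most $b^{-j}/4$ in each coordinate. Hence the new residual lies in
$$b^{-j}[1/4,7/4]^k\subset b^{-j-1}[1/2,2b]^k .$$
The process therefore continues indefinitely, and the variables converge to points of $\mathcal C$. So every $P$ whose initial residual lies in $b^{-j_0}[1/2,2b]^k$ is represented. ∎

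**Lemma 4.** *For each fixed integer $i\ge0$, we have $|W_{2bki}(n)|\gg N^{\kappa-\kappa(1-1/k)^i}$.*

*Proof.* Put $r=2bk$, $n'=\lceil(1-1/k)n\rceil$ and $Y=b^{n'}$. Then $Y^j\ge N^{j-1}$ for $1\le j\le k$. Let $\Omega$ be a cube inside $r*\gamma(\mathcal C)$. By truncating expansions, each point $(N^jP_j)_j$ with $P\in\Omega$ is approximated by a point of $W_r(n)$, with error $O(N^{j-1})$ in coordinate $j$.

Fix $s$, and apply this to a grid whose spacing in coordinate $j$ is a large constant times $Y^j$. We obtain $\gg(N/Y)^\kappa$ points of $W_r(n)$ such that the corresponding translates of $W_s(n')\subset\prod_j[0,sY^j]$ are disjoint. Thus
$$|W_{r+s}(n)|\gg(N/Y)^\kappa|W_s(n')|.$$
The lemma follows by induction from $W_0=\{0\}$. ∎

## 3. A long arithmetic progression

Fix $a\in S$ and let $n$ be large. Put
$$w=ab^n+d_-R_n,\qquad P(y)=(w+hy)^k.$$
Then $P(T_n)\subset S(a,n)^{(k)}$. We use the parameters
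$$\tau=(bk)^{-10},\quad\delta=\frac{\tau}{10b},\quad m=\lfloor\tau n\rfloor,\quad V=b^m,$$
$$Q=V^{k+3},\quad\mu=\lceil\log_2Q\rceil,\quad M=b^\mu .$$
They satisfy $Q\le M\le N^{1/100}$ and $2^{-m}\ll N^{-10\delta}$.

Let $s_1=2bk\lceil k\log(\kappa/\delta)\rceil=O(bk^2\log(bk))$. Lemma 4 gives
$$|W_{s_1}(\ell)|\gg b^{\ell(\kappa-\delta)}.\tag{1}$$
Let $\mathfrak M\subset\mathbb R/\mathbb Z$ consist of the points within $QN^{-k}$ of a rational with denominator at most $Q$.

**Lemma 5.** *There are random variables $Z_1,Z_2,Z_3$ with values in $s_1*P(T_n)$ such that*
$$\min_i|\widehat Z_i(\theta)|\ll N^{-4\delta}\qquad(\theta\notin\mathfrak M).$$

*Proof.* Suppose $[\alpha,\alpha+\ell)$ and $[\beta,\beta+m)$ are disjoint subintervals of $[0,n)$. For each $p\in W_{s_1}(\ell)$ fix a representation $p=\sum_i\gamma(y_i)$ with $y_i\in T_\ell$. Choose $p\in W_{s_1}(\ell)$ and $u\in T_m$ independently and uniformly, and put
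$$Z=\sum_{i=1}^{s_1}P(b^\beta u+b^\alpha y_i)=\sum_{j=0}^kc_j(u)p_j .$$
Here $p_0=s_1$ and $c_j(u)=\binom kj(w+hb^\beta u)^{k-j}(hb^\alpha)^j$. With $A=\beta+(k-1)\alpha$, we have
$$c_{k-1}(u)-c_{k-1}(u')=kh^kb^A(u-u').$$

Apply Cauchy–Schwarz in $p$, and use (1) to extend $p$ to all integer points of $\prod_j[0,s_1b^{j\ell})$. Expanding the square and summing over $p_{k-1}$ gives
$$|\widehat Z(\theta)|^2\ll N^\delta\,\mathbb E_{u,u'}\min\Big(1,\frac{b^{-(k-1)\ell}}{\|kh^kb^A(u-u')\theta\|}\Big).$$
Therefore $|\widehat Z(\theta)|^2\ll N^\delta(2^{-m}+V^{-1})\ll N^{-9\delta}$, unless
$$\|kh^kb^Av\theta\|<Vb^{-(k-1)\ell}\quad\text{for some integer }1\le v<V.\tag{2}$$

Define $Z_1,Z_2,Z_3$ by the following choices, where $B=A+(k-1)\ell$.

| $i$ | $\alpha$ | $\ell$ | $\beta$ | $A_i$ | $B_i$ |
|---|---|---|---|---|---|
| 1 | $m$ | $n-m$ | $0$ | $(k-1)m$ | $(k-1)n$ |
| 2 | $0$ | $\lfloor2n/3\rfloor$ | $\lfloor2n/3\rfloor$ | $\lfloor2n/3\rfloor$ | $k\lfloor2n/3\rfloor$ |
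| 3 | $0$ | $n-m$ | $n-m$ | $n-m$ | $k(n-m)$ |

Suppose (2) holds in all three cases, with $v_1,v_2,v_3$, and put $\phi=kh^kv_1v_2v_3\theta$. There are then $r_i\in b^{-A_i}\mathbb Z$ with $|\phi-r_i|\le V^3b^{-B_i}$. We have $A_1\le A_2\le A_3$ and
$$|r_1-r_2|\le2V^3N^{-1}<b^{-A_2},\qquad|r_2-r_3|\le2V^3N^{-5/4}<b^{-A_3}.$$
Hence $r_1=r_2=r_3$, so $|\phi-r_1|\le V^3b^{-B_3}=QN^{-k}$. The rational $r_1/(kh^kv_1v_2v_3)$ has denominator at most $kh^kV^{k+2}\le Q$. Thus $\theta\in\mathfrak M$. ∎

Let $Y$ be uniform on $T_{\lfloor n/3\rfloor}$ and put $X=P(MY)-P(0)$. Then
$$M\mid X,\qquad 0\le X\le N^{k-1/2}.\tag{3}$$

**Lemma 6.** *If $q\le Q$ and $(q,bl)=1$, then $|\widehat X(l/q)|\ll q^{-1/(2k)}$.*

*Proof.* We may assume $q>1$. Fourier expansion modulo $q$ gives
$$\widehat X(l/q)=\sum_{r\bmod q}\widehat Y(r/q)\cdot\frac1q\sum_{y\bmod q}e\Big(\frac{l(P(My)-P(0))-ry}q\Big).$$
The gcd of $q$ and the leading coefficient $l(hM)^k$ divides $h^k$. After removing a bounded common factor, Hua's bound shows that the inner average is $O(q^{-3/(4k)})$. It suffices to prove $\sum_r|\widehat Y(r/q)|\ll q^{1/(8k)}$.

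We split the digits into blocks, as is standard for missing-digit sets (compare [5]). Define $\lambda$ by $b^{\lambda-1}<q\le b^\lambda$, and put
$$t=8b^5k,\qquad \Pi(\theta)=\prod_{0\le j<\lambda}|\cos\pi b^j\theta|.$$
Since $t\lambda\le t(k+3)m\le n/4$, we have
$$|\widehat Y(\theta)|\le\prod_{0\le i<t}\Pi(b^{i\lambda}\theta)\le\frac1t\sum_{0\le i<t}\Pi(b^{i\lambda}\theta)^t.$$
Multiplication by $b$ permutes the residues modulo $q$, so $\sum_r|\widehat Y(r/q)|\le\sum_r\Pi(r/q)^t$.

The fractions $r/q$ have distinct strings of first $\lambda$ digits. If digits $j+1$ and $j+2$ of $\theta$ differ, then $\|b^j\theta\|\ge b^{-2}$, so $|\cos\pi b^j\theta|^t\le e^{-t/b^4}\le1/(8bk)$. Summing over all strings gives
$$\sum_r\Pi(r/q)^t\le b\Big(1+\frac1{8k}\Big)^{\lambda-1}\le bq^{1/(8k)}.\qquad∎$$

**Proposition 7.** *There is a positive integer $q_*$, coprime to $b$ and independent of $n$, with the following property. For large $n$ there is $z_0$ such that $(5s_1+6k)*P(T_n)$ contains every*
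$$t\equiv z_0\pmod{q_*M}\quad\text{with}\quad|t-z_0|\le\tfrac12N^{k-1/5}.$$

*Proof.* The sum $\sum_{i\le s_1}P(y_i)$ is an affine function of $p=\sum\gamma(y_i)$ in which $p_k$ has nonzero coefficient. Its fibres in $W_{s_1}(n)$ therefore have size $O(N^{\kappa-k})$. By (1), $|s_1*P(T_n)|\gg N^{k-\delta}$. Let $U_1,U_2$ be uniform on this sumset. With all summands independent, put
$$Z=U_1+U_2+Z_1+Z_2+Z_3+6kP(0).$$
Parseval's identity and Lemma 5 give
$$\int_0^1|\widehat Z|\ll N^{\delta-k},\qquad\int_{\mathfrak M^c}|\widehat Z|\ll N^{-k-3\delta}.\tag{4}$$
Adding $6k$ independent copies of $X$ to $Z$ produces a random element of $(5s_1+6k)*P(T_n)$. It equals $t$ with probability
$$f(t)=\int_0^1\widehat Z(\theta)\widehat X(\theta)^{6k}e(-t\theta)\,d\theta.$$

Let $\mathcal Q$ be the set of reduced fractions in $[0,1)$ with denominator at most $Q$ and coprime to $b$. The $b$-part of any positive integer up to $Q$ divides $M$. So every rational with denominator at most $Q$ has the form $\zeta+j/M$ with $\zeta\in\mathcal Q$. Put $L=N^{k-1/10}$, $\Lambda(\beta)=\max(0,1-L|\beta|)$, and define on $\mathbb R/\mathbb Z$
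$$\chi(\theta)=\sum_{\zeta\in\mathcal Q}\ \sum_{j\bmod M}\Lambda(\|\theta-\zeta-j/M\|).$$
The centres are $(Q^2M)^{-1}$-separated, so the summands have disjoint supports. Thus $0\le\chi\le1$, and $1-\chi\le QLN^{-k}\le N^{-0.09}$ on $\mathfrak M$.

By (4), inserting $\chi$ in the integral changes $f(t)$ by $o(N^{-k})$. By (3),
$$\widehat X(\zeta+j/M+\beta)=\widehat X(\zeta)+O(N^{-2/5})\qquad(|\beta|\le1/L).$$
Using (4) again we obtain, uniformly in $t$,
$$f(t)=\sum_{\zeta\in\mathcal Q}\widehat X(\zeta)^{6k}I_\zeta(t)+o(N^{-k}),\tag{5}$$
where
$$I_\zeta(t)=\sum_{j\bmod M}\int\Lambda(\beta)\widehat Z(\zeta+j/M+\beta)\,e\big(-t(\zeta+j/M+\beta)\big)\,d\beta .$$

We need two properties of $I_\zeta$. First, $I_\zeta(t)=\mathbb E[e(\zeta(Z-t))\Phi(Z-t)]$, where
$$\Phi(x)=M\,\mathbf 1_{M\mid x}\int\Lambda(\beta)e(\beta x)\,d\beta\ge0.$$
Hence $|I_\zeta(t)|\le I_0(t)$. Second, (4) gives
$$I_\zeta(t+d)=e(-\zeta d)I_\zeta(t)+O(N^{-k+\delta-1/10})\qquad(M\mid d,\ |d|\le N^{k-1/5}).\tag{6}$$

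By Lemma 6, the fractions with denominator $q$ contribute $O(q^{-2})$ to $\sum_\zeta|\widehat X(\zeta)|^{6k}$. Choose $Q_0$, independent of $n$, so that denominators above $Q_0$ contribute at most $1/2$. Let $\mathcal Q_0$ be the set of remaining fractions, and let $q_*$ be the least common multiple of their denominators.

By pigeonhole, some $t_0$ has $f(t_0)\gg N^{-k}$. Then (5) gives $I_0(t_0)\gg N^{-k}$. For $d$ as in (6),
$$f(t_0+d)\ge\operatorname{Re}\sum_{\zeta\in\mathcal Q_0}\widehat X(\zeta)^{6k}I_\zeta(t_0)e(-\zeta d)-\tfrac12I_0(t_0)-o(N^{-k}).$$
The sum has period $q_*$ in $d$, and its mean over $d=0,M,\dots,(q_*-1)M$ is $I_0(t_0)$. Choose one of these values, $d_0$, at which its real part is at least $I_0(t_0)$. Then $z_0=t_0+d_0$ has the required property. ∎

## 4. Congruences

Keep the notation $w\in S(a,n)\subset S_\nu$. Let $c$ be the $b$-part of $2kgb$, and let $\omega(b)$ be the number of primes dividing $b$. Put $s_2=c+b\,\omega(b)+4k$.

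**Lemma 8.** *Fix $q_*$ coprime to $b$, and suppose $\mu$ and $n-\mu$ are sufficiently large. Every $t\equiv s_2w^k\pmod{q_\nu}$ is congruent modulo $q_*b^\mu$ to a sum of $s_2$ numbers $x^k$ with $x\in S(a,n)$ and $x=w+O_{q_*}(b^\mu)$.*

*Proof.* For each prime $p\mid b$, choose digits $e_p,d_p\in\mathcal D$ such that $p$ divides neither $e_p$ nor $h_p=(d_p-d_-)/g$. Start with $c+4k$ variables equal to $w$ and, for each $p\mid b$, with $b$ variables of *type $p$* equal to $w-d_-+e_p$. We change digits in three steps. Write $\sigma$ for the current sum of $k$th powers. Throughout, $q_\nu\mid t-\sigma$.

*Step 1: modulo $c$.* We may assume $c\mid b^\mu$. As the lowest $\mu$ digits of $w$ are varied, the differences $x^k-w^k$ generate the same subgroup of $\mathbb Z/c\mathbb Z$ as $q_\nu$. They include $0$, so their $c$-fold sumset is this subgroup. Using $c$ of the variables equal to $w$, we arrange that $c\mid t-\sigma$.

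*Step 2: modulo $b^\mu$.* Work in $\mathbb Z_b=\prod_{p\mid b}\mathbb Z_p$, where now $t-\sigma\in2kgb\mathbb Z_b$. Treat the positions $j=1,\dots,\mu-1$ in turn. Changing digit $j$ of a type $p$ variable $x$ from $d_-$ to $d_p$ adds $y=gh_pb^j$ to $x$. It increases $x^k$ by
$$ky\Big(x^{k-1}+\sum_{i=2}^k\binom{k-1}{i-1}x^{k-i}\frac{y^{i-1}}i\Big)=:kgb^j\Delta_p .$$
For $i\ge3$, no prime divides $i$ to an exponent above $i-2$. It follows that $\Delta_p\in\mathbb Z_b$ and that, modulo $b$,
$$\Delta_p\equiv h_pe_p^{k-1}\quad(j\ge2),\qquad2\Delta_p\equiv2h_pe_p^{k-1}\quad(j=1).$$
The residue of $\Delta_p$ is the same for all variables of type $p$; when $j=1$, this is because they are still equal.

The numbers $h_pe_p^{k-1}$ generate $\mathbb Z/b\mathbb Z$. So, by changing between $0$ and $b-1$ variables of each type, we can make the total of the $\Delta_p$ equal to any residue when $j\ge2$, and to twice any residue when $j=1$. At stage $j$ we can therefore achieve $t-\sigma\in kgb^{j+1}\mathbb Z_b$. At the end, $b^\mu\mid t-\sigma$.

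*Step 3: modulo $q_*$.* For $p\nmid b$, let $E_p=(w+g\mathbb Z_p)^{(k)}$, and let $\mathfrak a_p$ be the ideal generated by $E_p-E_p$. We claim that
$$4k*E_p=4kw^k+\mathfrak a_p.\tag{7}$$
If $w+g\mathbb Z_p=p^r\mathbb Z_p$ for some $r\ge0$, this is the Hardy–Littlewood result. Otherwise $w+g\mathbb Z_p=w(1+p^r\mathbb Z_p)$ with $r\ge1$. Then $E_p$ is already a coset of an ideal, because
$$(1+p^r\mathbb Z_p)^{(k)}=1+kp^r\mathbb Z_p,\tag{8}$$
except that the right side is $1+4k\mathbb Z_2$ when $p^r=2$ and $k$ is even. This proves (7).

Since $S_\nu\subset w+g\mathbb Z$, we have $q_\nu\in\mathfrak a_p$, and so $t-\sigma\in\mathfrak a_p$. Changing digits of $w$ in the first $q_*$ positions $j\ge\mu$ with $b^j\equiv1\pmod{q_*}$ realises every residue of $w+g\mathbb Z$ modulo $q_*$. It does not alter the residue modulo $b^\mu$. By (7) and the Chinese remainder theorem, the remaining $4k$ variables can be chosen so that $q_*\mid t-\sigma$. ∎

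*Proof of Theorem 2.* Take $s_0=5s_1+6k+s_2$ and $z=z_0+s_2w^k$. For $t$ as in the theorem, Lemma 8 gives a sum $\sigma\equiv t-z_0\pmod{q_*M}$ with $\sigma=s_2w^k+O(N^{k-1}M)$. Proposition 7 represents $t-\sigma$. ∎

**Lemma 9.** *The sequence $q_\nu$ is bounded, and $\Gamma\le s_2+2gb^2k$. If $g=1$ and each prime factor of $b$ divides some digit, then $\Gamma=0$. This applies in particular when $0\in\mathcal D$.*

*Proof.* Differencing in each of the lowest $k$ digits shows that $q_\nu\mid k!\,h^kb^{k(k-1)/2}$ for $\nu>k$. So only finitely many primes are relevant.

For those with $p\nmid b$, the digit changes in Step 3 give $q_\nu\mathbb Z_p=\mathfrak a_p$ for large $\nu$. This is the unit ideal if $p\nmid g$. If $p\mid b$ divides some digit, then varying the last digit shows that $p\nmid q_\nu$. This proves the assertion about $\Gamma=0$.

Elements of $S_\nu$ are congruent to $d_-(1+bR_{\nu-1})$ modulo $g$, and $(d_-,g)=1$. They are thus coprime to $g$ for infinitely many $\nu$. For large such $\nu$, (8) gives $2gk\in\mathfrak a_p$ when $p\mid g$ and $p\nmid b$. For $p\mid b$, Step 2 with $j=2$ gives a difference of powers with the same $p$-adic valuation as $kgb^2$. Hence $q_\nu\mid2gb^2k$.

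The $k$th powers of the nonzero digits have gcd $1$, so at most $q_\nu$ of them reach any class modulo $q_\nu$. By Lemma 8, with $\nu$ large enough, every class to any given modulus contains a sum of at most $s_2+2gb^2k$ powers. ∎

## 5. The real problem

For $a\in S$ and $j\in\mathbb Z$, define the *cylinder*
$$K(a,j)=\Big\{b^j\Big(a+\sum_{i\ge1}d_ib^{-i}\Big):d_i\in\mathcal D\Big\}.$$
It is the parent of the cylinders $K(ab+d,j-1)$, $d\in\mathcal D$. Its endpoints are $b^j(a+\eta_\pm)$, where $\eta_\pm=d_\pm/(b-1)$.

Let $K$ be the union of all cylinders. It is closed in $(0,\infty)$, has measure zero, and is invariant under multiplication by $b$. Each large point of either $K$ or $S$ is within $1$ of the other set. Hence $\rho$ is the largest ratio $v/u$ over the gaps $(u,v)$ of $K$. The maximum exists because, up to scaling, only finitely many gaps have ratio above any given number greater than $1$. Endpoints of gaps are endpoints of cylinders, so $\rho$ is rational.

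Call a cylinder *narrow* if its maximum is at most $1+1/k$ times its minimum. Its *block* $B$ is the subset in which all $d_i\in\{d_-,d_+\}$, which has the same endpoints. The *width* of $B$ is $\operatorname{diam}B^{(k)}$. A block has a left child with the same minimum and a right child with the same maximum. For a narrow block, each child has at least $1/(3b)$ times its width, since the derivative of $x^k$ varies by a factor less than $3$.

We use the following form of the gap lemma.

**Lemma 10.** *Let $B_1,\dots,B_r$ be narrow blocks whose widths are within a factor $3b$ of each other, with $r\ge3b+1$. Then $\sum_iB_i^{(k)}$ is an interval.*

*Proof.* Let $t$ lie in the sum of the convex hulls of the $B_i^{(k)}$. The largest width is at most the sum of the others. So we can replace a widest block by one of its children and keep $t$ in the sum of the hulls. The widths remain within a factor $3b$. On repeating this, all widths tend to zero, and compactness gives a representation of $t$. ∎

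A *tile* is a maximal narrow cylinder. Tiles cover $K$, their hulls have disjoint interiors, and there are finitely many up to scaling. Put $J=6bd_+$. A tile with endpoints $\lambda<u$ satisfies
$$u^k-\lambda^k\ge u^k/J.\tag{9}$$
Indeed, if $a$ has one digit then $(u-\lambda)/\lambda\ge1/(bd_+)$. Otherwise the parent is not narrow and has endpoint ratio at most $2$, so $(u-\lambda)/\lambda\ge1/(2bk)$. Now use $u^k-\lambda^k\ge k\lambda^{k-1}(u-\lambda)$ and $\lambda^k\ge u^k/3$.

Call $t>0$ *$s$-good* if $t-s_0\xi^k$ is an interior point of $s'*K^{(k)}$ for some $\xi\in K$ and $s'\le s-s_0$.

**Lemma 11.** *Let $B$ be the block of a tile with maximum $u$. If $t\ge(s_0+2J)u^k$ and $s=\lfloor t/u^k\rfloor+1$, then $t-s_0u^k$ is interior to $(s-s_0)*B^{(k)}$. In particular, $t$ is $s$-good.*

*Proof.* Put $r=s-s_0>2J$. By Lemma 10 and (9), the sumset contains $[(r-2)u^k,ru^k]$. The point in question lies in $[(r-1)u^k,ru^k)$. ∎

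**Proposition 12.** *Let $s\ge\max(\rho^k,2s_0+10J)$ be an integer. Every $t>0$ is $s$-good, except possibly when $s=\rho^k$ and $t=su^k$, with $u$ the maximum of a tile.*

*Proof.* Put $r=2J$ and $t_0=t$. For $1\le i\le r$, let $\lambda_i$ be the largest tile minimum with $\lambda_i^k<t_{i-1}$. Let $B_i$ be the block of that tile, and set $t_i=t_{i-1}-\lambda_i^k>0$. The $\lambda_i$ are nonincreasing.

Let $j<r$ be the number of $i$ with $\lambda_i>\lambda_r$. Put $u=\max B_r$, and let $v$ be the minimum of the next tile. Then
$$t_j\le v^k\le\rho^ku^k\le su^k.\tag{10}$$

*Case 1: $t_j\le su^k/2$.* By (9), we can replace each $B_i$ by a leftmost descendant (possibly itself) with width in $[u^k/J,3bu^k/J]$. Lemma 10 then gives
$$r*K^{(k)}\supset\sum_{i\le r}\lambda_i^k+[0,2u^k].$$
Write $t_r=\ell u^k+t'$ with an integer $0\le\ell\le s/2$ and $0<t'\le u^k$. Choose $\xi\in K$ with $s_0\xi^k<t'$. Then $t-s_0\xi^k$ is interior to $(r+\ell)*K^{(k)}$, and $r+\ell+s_0\le s$.

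*Case 2: $t_j>su^k/2$.* If $j=0$, Lemma 11 shows that $t$ is $s$-good unless equality holds throughout (10). That is the stated exception.

Suppose $j\ge1$. For $i\le j$, the width of $B_i$ is at least $v^k/J>u^k$. Taking the maximum of a suitable leftmost descendant gives $\xi_i\in B_i$ with
$$u^k<\xi_i^k-\lambda_i^k\le3bu^k.$$
Replace $\lambda_i$ by $\xi_i$, one index at a time, until the total increase exceeds $ju^k$. The increase is then at most $(j+3b)u^k$. So $t$ is a sum of $j$ elements of $K^{(k)}$ and a remainder $t'$ with
$$(s_0+2J)u^k\le(s/2-j-3b)u^k<t'<(s-j)u^k.$$
By Lemma 11, $t'$ is $(s-j)$-good. Hence $t$ is $s$-good. ∎

## 6. Proof of Theorem 1

We first pass from real numbers to integers. In this section $m$ denotes an integer to be represented.

**Lemma 13.** *Let $t$ be $s$-good. There is $\varepsilon>0$ such that, for large $n$, every integer $m$ with $|m/N^k-t|<\varepsilon$ is a sum of at most $s+\Gamma$ powers.*

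*Suppose moreover that $t$ and $s$ are as in Lemma 11, for the tile $K(a_0,j_0)$. If $m\equiv sx^k\pmod{q_\nu}$, where $x\in S(a_0,n+j_0)\subset S_\nu$, then $s$ powers suffice.*

*Proof.* Choose $\varepsilon$ so that $s'*K^{(k)}$ contains the $2\varepsilon$-neighbourhood of $t-s_0\xi^k$. Choose a cylinder $K(a,j)\ni\xi$ so small that, for large $n$, every element of $s_0*S(a,n+j)^{(k)}$ is within $\varepsilon N^k$ of $s_0\xi^kN^k$. Apply Theorem 2 to $S(a,n+j)$, obtaining $z$ and $\nu$. Then
$$(m-z)/N^k=\xi_1^k+\dots+\xi_{s'}^k$$
with bounded $\xi_i\in K$. Truncate the expansion of each $N\xi_i$ to get $y_i\in S\cup\{0\}$. This gives
$$m-\sum_iy_i^k=z+O(N^{k-1}).$$
Subtract at most $\Gamma$ further powers to reach the class of $z$ modulo $q_\nu$. These can be chosen bounded, because $q_\nu$ is bounded. Theorem 2 represents what remains.

For the second assertion, take $s'=s-s_0$, take $K(a,j)$ to be a descendant of the tile, and take all $\xi_i$ in its block. Then all $y_i$ lie in $S_\nu$ and $z\equiv s_0x^k\pmod{q_\nu}$. So no correction is needed. ∎

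### Upper bounds

For (a), take $s=\max(\lfloor\rho^k\rfloor+1,2s_0+10J)$. By Proposition 12, every $t\in[1,b^k]$ is $s$-good. Lemma 13 and compactness give $G\le s+\Gamma$. For a suitable $C$ we have $2s_0+10J\le s_*$, and Lemma 9 bounds $\Gamma$. For large $k$, this also gives the upper bound in (b) when $\rho\notin\mathbb Z$.

Now let $\rho\in\mathbb Z$ and $s=\rho^k\ge2s_0+10J$. Since $\Gamma\le\Gamma^+$, it remains to treat integers $m$ with $m/N^k$ near an exceptional point $t=su^k$. Let $x$ and $\nu$ be as in Lemma 13, for the tile with maximum $u$.

We claim that there is $\eta>0$ such that, for large $n$, each class modulo $q_\nu$ contains a sum $\sigma$ of at most $\Gamma^+$ powers with
$$\eta\le\sigma/N^k\le u^k/3.$$
The class contains infinitely many sums of at most $\Gamma^+$ powers. So one of them has a term $y^k$, where $y$ has $\ell$ digits and the $b$-part of $q_\nu$ divides $b^\ell$. Prefixing $r$ copies of $d_+$ to $y$ adds $d_+R_rb^\ell$. This is divisible by $q_\nu$ whenever $r$ is a multiple of a suitable fixed integer. We may therefore arrange that $N\ll y\le uN/2$ without changing the class. Only finitely many classes and moduli occur, which proves the claim.

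If $|m/N^k-t|<\eta/2$, choose such a $\sigma\equiv m-sx^k\pmod{q_\nu}$. Then
$$(m-\sigma)/N^k\in[t-u^k/2,\ t-\eta/2].$$
Lemma 11 applies, with this same $s$, throughout that compact interval. By the second part of Lemma 13, $m-\sigma$ is a sum of $s$ powers. Compactness of $[1,b^k]$ now gives $G\le\rho^k+\Gamma^+$.

### Lower bounds

Choose a gap $(u,v)$ of $K$ with $v=\rho u$, and put
$$A=uN-\eta_+,\qquad A'=vN-\eta_-.$$
For $x\in S$, both $x+\eta_-$ and $x+\eta_+$ belong to $K$. For large $n$ they lie on the same side of the gap $(uN,vN)$. Thus every $x\in S$ satisfies $x\le A$ or $x\ge A'$. Also
$$(A')^k-\rho^kA^k\to\infty\qquad(n\to\infty),\tag{11}$$
since $A'-\rho A=\rho\eta_+-\eta_-$ is a positive constant and $k\ge2$.

Consider integers $m<(A')^k$ within a bounded distance of $(A')^k$. A representation of $m$ uses only terms at most $A^k$, while $m>\rho^kA^k$. Hence $G>\rho^k$, which completes (a).

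For (b), choose $j$ with $b^j<u\le b^{j+1}$, and put $\nu=n+j+1$. Elements $x\le A$ of $S$ have at most $\nu$ digits. Those with fewer digits are at most $\vartheta A$, where $\vartheta<1$ does not depend on $k$ or on large $n$.

Represent $m$ by at most $G$ powers, of which $i$ come from $S_\nu$ and $i'$ from shorter elements. For large $k$, part (a) gives
$$\rho^k<i+i'\vartheta^k,\qquad i+i'\le G\le\rho^k+1+\Gamma .$$
So $i'(1-\vartheta^k)<1+\Gamma=O_b(k)$, and therefore $i>\rho^k-O_b(k\vartheta^k)$. For large $k$ this forces $i\ge\lceil\rho^k\rceil$. This is immediate if $\rho\in\mathbb Z$, and follows from Mahler's theorem otherwise.

Remove $\lceil\rho^k\rceil$ of the terms coming from $S_\nu$. What remains is a sum $\sigma$ of at most $G-\lceil\rho^k\rceil$ powers, with
$$\sigma\equiv m-\lceil\rho^k\rceil x^k\pmod{q_\nu}\qquad(x\in S_\nu).$$
Since $q_\nu$ is bounded, we can let $m$ run through all classes, for every large $\nu$. Hence $\Gamma\le G-\lceil\rho^k\rceil$.

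If $\rho\in\mathbb Z$, then also $\sigma\ge m-\rho^kA^k\to\infty$ by (11). For large $\nu$, each value of $q_\nu$ recurs infinitely often. So each class contains infinitely many such sums, and $\Gamma^+\le G-\rho^k$. This completes the proof. ∎

## References

1. S. Astels, *Cantor sets and numbers with restricted partial quotients*, Trans. Amer. Math. Soc. 352 (2000).
2. K. D. Biggs and J. Brandes, *A minimalist approach to the circle method and Diophantine problems over thin sets*, arXiv:2304.07891.
3. L. Cui and M. Ma, *On arithmetic properties of Cantor sets*, arXiv:2111.05489.
4. B. Green, *Waring's problem with restricted digits*, arXiv:2309.09383.
5. S. Konyagin, *Arithmetic properties of integers with missing digits: distribution in residue classes*, Period. Math. Hungar. 42 (2001).
6. K. Mahler, *On the fractional parts of the powers of a rational number II*, Mathematika 4 (1957).
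7. S. Newhouse, *The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms*, Publ. Math. IHÉS 50 (1979).
8. R. C. Vaughan, *The Hardy–Littlewood Method*, 2nd ed., Cambridge University Press, 1997.
9. H. Yu, *Fractal projections with an application in number theory*, arXiv:2004.05924.
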